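\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newlist{sublemma}{enumerate}{1}
\setlist[sublemma,1]{label=\textup{(\alph*)}}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\renewcommand{\SS}{\mathbb S}
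\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\task}{\mathfrak t}
\newcommand{\inst}{\mathfrak i}
\newcommand{\lll}{}
\renewcommand{\lll}{{<}\lambda}
\newcommand{\GCH}{\textup{GCH}}
\newcommand{\FA}{\textup{FA}}
\newcommand{\TaskAx}{\textup{TaskAx}}
\newcommand{\MaxAx}{\textup{MaxTaskAx}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cb}{cb}

\title{A maximal task axiom without GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The task axiom of Greenberg and Shelah provides, for every ``nice'' method of attaching notions of forcing to a subset of~$\lambda$, such a set together with sufficiently generic filters for all the attached notions. They forced it from GCH. We force a stronger axiom from the necessary hypothesis $\lambda^{<\lambda}=\lambda$ alone, with $2^\lambda$ as large as we like, and with filters meeting any family of fewer than $2^\lambda$ dense sets. In the stronger axiom, niceness is replaced by forceability: if the forcing axiom for the iterations of a task can be forced over every ${<}\lambda$-distributive extension, then it is true. The corresponding statement without iterations is refutable.
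\end{abstract}

\maketitle

\section{Introduction}

Forcing axioms can be reconciled with $\GCH$ by confining their effect to a stationary set. This goes back to Shelah's proof~\cite{Sh64} that, with $\GCH$, a uniformisation principle can hold on one stationary subset of~$\w_1$ while diamond holds on another. It is then natural to look for a universe in which everything that can be arranged on some stationary set has in fact been arranged. This aim is stated in~\cite{Sh13}, an early version of Greenberg and Shelah's paper~\cite{GS}.

The answer given in~\cite{GS} is the \emph{task axiom} $\TaskAx_\lambda$. A task consists of a primary notion of forcing, which adds a set $W\subseteq\lambda$, and a definable family of secondary notions of forcing, which are closed outside~$W$. It is paired with a $\Pi^1_1$ correctness condition, such as ``$W$ is stationary''. The axiom asks for a correct and sufficiently generic filter for the primary forcing, and for sufficiently generic filters for all the secondary ones. It applies to pairs which are \emph{nice}, meaning that correctness survives a wide class of iterations. Greenberg and Shelah force $\TaskAx_\lambda$ assuming $\GCH$ below~$\lambda$ \cite[Prop.~4.10]{GS}, and they force it for all regular uncountable~$\lambda$ at once assuming $\GCH$ \cite[Cor.~4.11]{GS}. Their iteration for a single~$\lambda$ has length less than $\lambda^{++}$ and attends to the subsets of~$\lambda$ one at a time, so it is also tied to $2^\lambda=\lambda^+$.

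In this paper we assume only that $\lambda^{<\lambda}=\lambda$, which the axiom itself implies. We show that the task axiom can then be forced, preserving cofinalities, with $2^\lambda$ equal to any prescribed $\kappa=\kappa^\lambda$ (Theorem~\ref{thm:main}). We obtain filters meeting any family of fewer than $2^\lambda$ dense sets, which is the best possible bound. We obtain them for all iterations of secondary forcings of length less than~$2^\lambda$, and not only for single steps. When correctness holds together with such a forcing axiom for iterations, we say that the task is \emph{fulfilled}.

Our model is maximal in the following sense. A task from the ground model is fulfilled in it if and only if that task can be fulfilled, on its own, by some $\lll$-distributive forcing. For tasks with arbitrary parameters the model satisfies the \emph{maximal task axiom}: every task which can be fulfilled in this way over every $\lll$-distributive extension is already fulfilled. This axiom does not mention niceness, and it implies $\TaskAx_\lambda$. Under the singular cardinal hypothesis it can be forced simultaneously at all uncountable $\lambda=\lambda^{<\lambda}$, without changing cofinalities or cardinal exponentiation (Corollary~\ref{cor:global}).

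One might hope for the same maximality with no reference to iterations, so that tasks which can always be satisfied separately can be satisfied together. We show that this fails for every~$\lambda$ (Corollary~\ref{cor:sharp}). The failure is reminiscent of the theorem of Asper\'o, Larson and Moore~\cite{ALM} that there is no $\Pi_2$-maximal model of CH, though the proof is different.

The method is to build the whole model inside a Cohen extension. Thus we do not keep the sets belonging to different tasks disjoint, and we need neither the coherent systems of names nor the auxiliary forcings of~\cite{GS}. The underlying idea, that adding an object and then destroying it can amount to Cohen forcing, is due to Kunen~\cite{Kunen}. It has often been used for iterations which destroy stationary sets; see for example~\cite{HU}. Here it allows each task to regard all the other tasks as Cohen forcing performed in advance.

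\subsection{The contents of the paper}

In Section~\ref{sec:sparse} we recall sparse names, and show that suitable iterations of forcings with sparse names are projections of Cohen forcing (Proposition~\ref{prop:projection}).

In Section~\ref{sec:tasks} we recall tasks and define fulfilment (Definition~\ref{def:fulfilled}). We also isolate a preservation property, tameness, which will turn out to characterise the tasks that can be fulfilled.

In Section~\ref{sec:axiom} we state the maximal task axiom and prove its consistency, first for one cardinal and then for all cardinals.

In Section~\ref{sec:diamond} we study one task with two correctness conditions. The first shows that the maximal task axiom refutes $\Diamond^*_\lambda$. The second gives the counterexample mentioned above.

\subsection{Notation and terminology}

As in~\cite{GS}, $p\le q$ means that $q$ is the stronger condition, and $V(\PP)$ is the extension by~$\PP$. Notions of forcing are preorders with a weakest condition. By \emph{distributive} we always mean $\lll$-distributive, that is, adding no sequences of ordinals of length less than~$\lambda$. A \emph{distributive extension} is an extension by a distributive set forcing. In a $\lll$-support iteration, conditions are functions with domains of size less than~$\lambda$, whose values are arbitrary names for conditions.

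A \emph{projection} is an order-preserving map~$\pi$, sending the weakest condition to the weakest condition, such that whenever $q\ge\pi(p)$ there is some $p'\ge p$ with $\pi(p')\ge q$. The image of a generic filter then generates a generic filter~$\Gamma$, and $p$ forces a statement about $V[\Gamma]$ if and only if $\pi(p)$ does.

We write $\FA_{<\kappa}(\RR)$ if for every $r\in\RR$ and every family of fewer than~$\kappa$ dense subsets of~$\RR$, some filter contains~$r$ and meets all of these sets.

We write $\HH$ for $\HH_\lambda$, the collection of sets of hereditary size less than~$\lambda$. For a set of ordinals~$I$, the Cohen forcing $\CC_I$ consists of the functions~$s$ with $\dom s\in[I]^{<\lambda}$ and values in $\HH^{<\lambda}$, ordered by coordinatewise extension. It adds a sequence $c=\seq{c_\zeta}_{\zeta\in I}$ of functions from $\lambda$ to~$\HH$.

\subsection{The underlying hypothesis}

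Except in Remark~\ref{rmk:necessary} and Corollary~\ref{cor:global}, $\lambda$ is a fixed uncountable cardinal with $\lambda^{<\lambda}=\lambda$. Hence $\lambda$ is regular, $|\HH|=\lambda$, and $\CC_I$ is $\lll$-closed and has the $\lambda^+$-chain condition. We fix a well-ordering of~$\HH$, and keep it in all distributive extensions.

\section{Sparse names and Cohen forcing}\label{sec:sparse}

\subsection{Sparse names}

The following notions are from \cite[\S2]{GS}.

\begin{definition}
An \emph{explicit $\QQ$-name} for a subset of~$\lambda$ is an order-preserving map~$\s$ from a subset of~$\QQ$ to $2^{<\lambda}$ such that for each $\gamma<\lambda$, the conditions~$p$ for which $\s(p)$ has length $|\s(p)|\ge\gamma$ are dense. For a filter $G\subseteq\QQ$, we let $W_\s[G]$ be the set of~$\alpha$ such that $\s(p)(\alpha)=1$ for some $p\in G$.

For an increasing sequence $\bar p$ from $\dom\s$, of length less than~$\lambda$, let $\s(\bar p)=\bigcup_i\s(p_i)$. The name comes with a partial function $\cb$, which assigns to $\bar p$ an upper bound satisfying $\s(\cb(\bar p))=\s(\bar p)\conc0$. The sequence $\bar p$ is \emph{sparse} if the lengths $|\s(p_i)|$ strictly increase and $p_i=\cb(\bar p\rest i)$ for limit~$i$. For $S\subseteq\lambda$, the name is \emph{$S$-sparse} if $\cb(\bar p)$ is defined whenever $\bar p$ is a sparse sequence of limit length and $|\s(\bar p)|\in S$.\footnote{In~\cite{GS} the function $\cb$ is taken to agree on mutually cofinal sequences. It makes no difference below whether this is required.}
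\end{definition}

A forcing~$\QQ$ is \emph{explicitly $S$-closed} if it has an order-preserving height function $h\colon\QQ\to\lambda$ with two properties: heights above any given bound occur densely; and an increasing sequence whose heights strictly increase to a limit $\alpha\in S$ has an upper bound of height~$\alpha$. In that case $\s(p)=0^{h(p)+1}$ gives an $S$-sparse name for the empty set \cite[Lem.~2.16]{GS}. By the \emph{trivial forcing} we mean the linear order $(\lambda,\le)$, with the $\lambda$-sparse name obtained in this way from the identity function.

If $\QQ\subseteq\HH$, then $\s$ and $\cb$ are subsets of~$\HH$, and being $S$-sparse is a first-order property over~$\HH$. It is therefore absolute between models with the same~$\HH$.

In an iteration we will know a sequence of conditions before we know its bound, so we need a way of referring to that bound. A \emph{term} is an element of~$\HH$ of the form $(0,p)$ or $(1,\bar p)$. The first \emph{denotes}~$p$, provided that $p\in\QQ$. The second denotes $\cb(\bar p)$, provided that this is defined.

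\subsection{Runs}

\begin{definition}
Let $\QQ\subseteq\HH$, let $E\subseteq\lambda$ be a club, let $\s$ be an $E$-sparse $\QQ$-name, and let $c\colon\lambda\to\HH$. The \emph{run} determined by $c$ and~$E$ is the following increasing sequence $\seq{x_i}_{i<\lambda}$.
\begin{itemize}
\item $x_0$ is the weakest condition.
\item Let $x_i'=c(i)$ if $c(i)$ is a condition extending~$x_i$, and let $x_i'=x_i$ otherwise. Then $x_{i+1}$ is the least element of $\dom\s$ which extends $x_i'$ and for which $E$ meets the interval $(|\s(x_i)|,|\s(x_{i+1})|)$. Here we read $|\s(x_0)|$ as~$0$.
\item For limit~$i$, $x_i=\cb(\seq{x_j}_{0<j<i})$.
\end{itemize}
\end{definition}

At a limit~$i$ the sequence $\seq{x_j}_{0<j<i}$ is sparse, and $\delta_i=\sup_{j<i}|\s(x_j)|$ is a limit point of~$E$. So $x_i$ is defined. We call the set of these ordinals $\delta_i$ the \emph{club of the run}. Since $\s(x_i)(\delta_i)=0$, this club is disjoint from $W_\s[G]$, where $G$ is the filter generated by the run.

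\subsection{Admissible iterations}

\begin{definition}
An \emph{admissible iteration} is a $\lll$-support iteration $\seq{\PP_\zeta,\QQ_\zeta}_{\zeta<\xi}$, together with names~$\s_\zeta$, a club~$E$, and an assignment of a \emph{parent} $\upsilon<\zeta$ to some of the coordinates~$\zeta$. The club and the assignment are in~$V$. Coordinates with no parent are called \emph{roots}. We write $G_\zeta$ for the generic filter of~$\QQ_\zeta$, and $W_\zeta$ for $W_{\s_\zeta}[G_\zeta]$. We require that in $V(\PP_\zeta)$, $\QQ_\zeta\subseteq\HH$, and:
\begin{itemize}
\item if $\zeta$ is a root, then $\s_\zeta$ is an $E$-sparse $\QQ_\zeta$-name;
\item if $\zeta$ has parent~$\upsilon$, then $\s_\zeta$ is a $(\lambda\setminus W_\upsilon)$-sparse $\QQ_\zeta$-name.
\end{itemize}
Unless we say otherwise, $E=\lambda$. A condition~$p$ is \emph{flat} if for each $\zeta\in\dom p$ there is a term $t\in V$ such that $p\rest\zeta$ forces that $t$ denotes a condition of~$\QQ_\zeta$, and $p(\zeta)$ is the canonical name for that condition.
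\end{definition}

As usual, a generic filter $\Gamma\subseteq\PP_\xi$ can be recovered recursively from $\seq{G_\zeta}_{\zeta<\xi}$: we have $p\in\Gamma$ if and only if $p(\zeta)$ evaluates to an element of $G_\zeta$ for every $\zeta\in\dom p$.

\begin{proposition}\label{prop:projection}
For every admissible iteration of length~$\xi$ there is a projection~$\pi$ from a dense subset of $\CC_\xi$ to~$\PP_\xi$, all of whose values are flat, with the following property.

Let $c$ be $\CC_\xi$-generic, and let $\Gamma\subseteq\PP_\xi$ be the filter which it induces. Then each $G_\zeta$ is generated by the run in $\QQ_\zeta$ determined by $c_\zeta$ and~$E_\zeta$. Here $E_\zeta=E$ if $\zeta$ is a root, and otherwise $E_\zeta$ is the club of the run at the parent of~$\zeta$.
\end{proposition}

\begin{proof}
We use induction on~$\xi$. The projections will all be given by the same formula, and will commute with restriction.

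Let $\zeta<\xi$. By induction, $c\rest\zeta$ induces a generic filter $\Gamma\rest\zeta$, and determines $\QQ_\zeta$, $\s_\zeta$ and~$E_\zeta$. If $\zeta$ has parent~$\upsilon$ then $E_\zeta$ is disjoint from~$W_\upsilon$. So in either case $\s_\zeta$ is $E_\zeta$-sparse, and the run $\seq{x^\zeta_i}_{i<\lambda}$ is defined. For $\alpha<\lambda$, the sequence $\seq{x^\zeta_i}_{i\le\alpha}$ is an element of~$\HH$ which depends only on $c\rest\zeta$ and $c_\zeta\rest\alpha$. Once $c_\zeta\rest\alpha$ is given, we therefore have a $\CC_\zeta$-name for it.

Call $s\in\CC_\xi$ \emph{exact} if for every $\zeta\in\dom s$, the length $\alpha_\zeta$ of $s(\zeta)$ is a limit ordinal, and $s\rest\zeta$ decides the sequence $\bar x^\zeta=\seq{x^\zeta_i}_{0<i<\alpha_\zeta}$ computed from $s(\zeta)$. Restrictions of exact conditions are exact. The exact conditions are also dense. Given~$s_0$, use closure to choose $s_{n+1}\ge s_n$ such that for all $\zeta\in\dom s_n$, $s_{n+1}(\zeta)$ is longer than $s_n(\zeta)$, and $s_{n+1}\rest\zeta$ decides the part of the run computed from $s_n(\zeta)$. The coordinatewise union of the $s_n$ is exact.

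For exact~$s$, let $\pi(s)$ have the same domain as~$s$, and let $\pi(s)(\zeta)$ name the condition denoted by $(1,\bar x^\zeta)$. Thus $s$ forces that $\pi(s)(\zeta)$ evaluates to $x^\zeta_{\alpha_\zeta}$. That $\cb(\bar x^\zeta)$ is defined is a statement about $V[\Gamma\rest\zeta]$. It is forced by $s\rest\zeta$, and so by induction it is forced by $\pi(s\rest\zeta)$. Hence $\pi(s)$ is a flat condition. Since runs are increasing, the same reasoning shows that $\pi$ preserves order.

Now let $p\ge\pi(s)$. For $\zeta\in\dom p\setminus\dom s$ we regard $s(\zeta)$ as empty, and put $\alpha_\zeta=0$. We extend~$s$ by recursion along $\dom p$, taking unions at limits. At step~$\zeta$ we first extend the coordinates below~$\zeta$ so that they decide the value $y_\zeta\in\HH$ of $p(\zeta)$. We then replace $s(\zeta)$, which has not been touched so far, by $s(\zeta)\conc y_\zeta$. At the end we extend to an exact condition~$s'$.

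We check by induction on~$\zeta$ that $\pi(s')\rest\zeta\ge p\rest\zeta$. Suppose that this holds for some $\zeta\in\dom p$. Then $s'\rest\zeta$ forces that $p\rest\zeta\in\Gamma\rest\zeta$, and so that $y_\zeta\ge x^\zeta_{\alpha_\zeta}$. By the definition of a run, it forces that $x^\zeta_{\alpha_\zeta+1}\ge y_\zeta$. Hence it forces that $\pi(s')(\zeta)\ge p(\zeta)$, and therefore so does $\pi(s')\rest\zeta$. We conclude that $\pi(s')\ge p$, so $\pi$ is a projection.

Finally, $\Gamma$ is generated by the conditions $\pi(s)$ for exact $s$ in the Cohen generic filter. So $G_\zeta$ is generated by a cofinal part of the run at~$\zeta$.
\end{proof}

\begin{corollary}\label{cor:admissible}
The limit $\PP_\xi$ of an admissible iteration is $\lambda$-strategically closed and has the $\lambda^+$-chain condition, and its flat conditions are dense. Further, $V[c]$ is an extension of $V[\Gamma]$ by a distributive forcing with the $\lambda^+$-chain condition.
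\end{corollary}

\begin{proof}
In the game of length~$\lambda$, the completeness player keeps an increasing sequence of exact conditions and plays their images. The other statements follow from the existence of~$\pi$, and from the closure and the chain condition of~$\CC_\xi$.
\end{proof}

\section{Tasks and their iterations}\label{sec:tasks}

\subsection{Tasks}

We recall Definitions 3.3 and 4.4--4.8 of~\cite{GS}. A set $C\subseteq\lambda$ is \emph{fat} if its intersection with any club contains a closed set of order-type $\theta+1$, for every regular $\theta<\lambda$. A filter on $\QQ\subseteq\HH$ is \emph{$B$-generic} if it meets all dense sets definable with parameters in $(\HH;\QQ,B)$.

A \emph{task} $\task$ consists of an oracle $O\subseteq\lambda$ and first-order definitions over~$\HH$, relative to~$O$ and to the displayed arguments, of objects $\QQ^\task(C)$, $\s^\task(C)$ and $\SS^\task(C,G,A)$. The following must hold in every distributive extension.
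\begin{itemize}
\item For $C\subseteq\lambda$, $\s^\task(C)$ is a $\lambda$-sparse $\QQ^\task(C)$-name for a subset of~$C$.
\item If $G\subseteq\QQ^\task(C)$ is $(O,C)$-generic and $A\subseteq\lambda$, then $\SS^\task(C,G,A)$ is explicitly $(\lambda\setminus W_{\s^\task(C)}[G])$-closed.
\end{itemize}
A \emph{correctness condition} is a $\Pi^1_1$ sentence~$\psi$ such that for fat~$C$, $\QQ^\task(C)$ forces $(\HH;O,C,G)\models\psi$. The pair $(\task,\psi)$ is \emph{satisfied} if there are a fat~$C$ and an $(O,C)$-generic $G\subseteq\QQ^\task(C)$ such that $(\HH;O,C,G)\models\psi$ and each $\SS^\task(C,G,A)$ has an $(O,C,G,A)$-generic filter.

The pair is \emph{nice} if in every distributive extension, for every fat~$C$, every ``$\task$-friendly $C$-sparse'' iteration of length less than $\lambda^{++}$ forces $(\HH;O,C,G_0)\models\psi$. We only need such iterations of length less than~$\lambda^+$. These are the $\lll$-support iterations $\seq{\PP_\zeta,\QQ_\zeta,\s_\zeta}$, with distributive proper initial segments, such that:
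\begin{itemize}
\item $\QQ_0=\QQ^\task(C)$, with the name $\s^\task(C)$;
\item $\s_\zeta$ is $(C\setminus U_\zeta)$-sparse, where $U_\zeta$ is a supremum modulo clubs of the earlier sets~$W_\eta$;
\item for $\zeta>0$, in $V(\PP_\zeta)$, either $\s_\zeta$ is $W_0$-sparse or $\QQ_\zeta=\SS^\task(C,G_0,A)$ for some~$A$.
\end{itemize}
The axiom $\TaskAx_\lambda$ says that all nice pairs are satisfied.

\begin{remark}\label{rmk:necessary}
These definitions make sense for any regular uncountable~$\lambda$, and then $\TaskAx_\lambda$ implies $\lambda^{<\lambda}=\lambda$. Indeed, let $\QQ^\task(C)=2^{<\lambda}$ with $\s(p)=0^{|p|}$, let all secondary forcings be trivial, and let $\psi$ be a tautology. This pair is nice. A filter meeting all dense sets definable with parameters gives an element of $2^\lambda$ in which every $t\in2^{<\lambda}$ occurs as a block. So $2^{<\lambda}=\lambda$.
\end{remark}

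\subsection{Instances}

Being a task is not obviously an absolute property. We pass to a more general notion which is absolute, by making the witness to closure part of the parameter~$A$.

\begin{definition}
An \emph{instance} $\inst=(\QQ,\s,O,\varphi,\psi)$ consists of a notion of forcing $\QQ\subseteq\HH$, a $\lambda$-sparse $\QQ$-name~$\s$, an oracle $O\subseteq\HH$, a first-order formula~$\varphi$, and a $\Pi^1_1$ sentence~$\psi$.

For a filter $G\subseteq\QQ$ we write $W[G]$ for $W_\s[G]$, and $\psi(G)$ for $(\HH;O,G)\models\psi$. Let $A\subseteq\HH$, and let $A^j=\{x:(j,x)\in A\}$. If $\varphi$ defines a notion of forcing over $(\HH;O,G,A^0)$, and $A^1$ codes a $(\lambda\setminus W[G])$-sparse name for it, then $\SS(G,A)$ is this forcing, equipped with this name. Otherwise $\SS(G,A)$ is the trivial forcing.
\end{definition}

So $\SS(G,A)$ always carries a $(\lambda\setminus W[G])$-sparse name. Both the forcing and the name are first-order definable over~$\HH$ from $\inst$, $G$ and~$A$.

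A pair $(\task,\psi)$ and a set $C\subseteq\lambda$ give an instance $\inst(\task,\psi,C)$. Its primary forcing is $\QQ^\task(C)$, its oracle codes $(O,C)$, and $\varphi$ defines $\SS^\task(C,G,A^0\cap\lambda)$. Explicit closure yields a sparse name. Hence, for $(O,C)$-generic~$G$, the forcings $\SS(G,A)$ are exactly the trivial forcing and the secondary forcings of~$\task$.

\subsection{Iterations over a filter}

We need to iterate the forcings $\SS(G,A)$ when $G$ is only partially generic, and to do so in an absolute way. For this we keep only the flat conditions.

\begin{definition}
Fix an instance and a filter $G\subseteq\QQ$. An \emph{iteration over~$G$} of length~$\xi$ is a forcing $\RR=\RR_\xi$ obtained by the following recursion from a sequence $\seq{A_\eta}_{\eta<\xi}$, where each $A_\eta\subseteq\RR_\eta\times\HH$ has size at most~$\lambda$ and is regarded as an $\RR_\eta$-name for a subset of~$\HH$.
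\begin{itemize}
\item A condition of $\RR_\eta$ is a function~$r$, with $\dom r\in[\eta]^{<\lambda}$, whose values are terms. For every $\epsilon\in\dom r$, $r\rest\epsilon$ must belong to $\RR_\epsilon$ and force that $r(\epsilon)$ denotes a condition of $\SS(G,A_\epsilon)$.
\item $r\le r'$ if $\dom r\subseteq\dom r'$, and for every $\epsilon\in\dom r$, $r'\rest\epsilon$ forces that the condition denoted by $r'(\epsilon)$ extends the one denoted by $r(\epsilon)$.
\end{itemize}
Here $\SS(G,A_\epsilon)$ is always computed over the $\HH$ of the ground model.
\end{definition}

The iterations of length~$1$ are, up to equivalence, the forcings $\SS(G,A)$. The next lemma says that in the cases of interest, longer iterations over~$G$ are equivalent to the usual $\lll$-support iterations.

\begin{lemma}\label{lem:comparison}
\leavevmode
\begin{sublemma}
\item Suppose that a club $E$ is disjoint from $W[G]$. Then every iteration over~$G$ can be identified with the set of flat conditions of an admissible iteration which has iterands $\SS(G,A_\eta)$, has club~$E$, and has only roots.
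\item Let $\PP$ be the limit of an admissible iteration whose iterand at~$\upsilon$ is the primary forcing of an instance, with its sparse name. If $\RR\in V(\PP)$ is an iteration over $G_\upsilon$ of length~$\xi$, then $\PP*\RR$ is equivalent to an admissible iteration which continues~$\PP$ by $\xi$ iterands $\SS(G_\upsilon,A_\eta)$ with parent~$\upsilon$. Conversely, every such continuation is equivalent to some such $\PP*\RR$.
\end{sublemma}
\end{lemma}

\begin{proof}
Both parts are proved by induction on the length~$\eta$.

For (a), suppose that for each $\epsilon<\eta$, $\RR_\epsilon$ is the set of flat conditions of~$\PP_\epsilon$. It is dense by Corollary~\ref{cor:admissible}, so $A_\epsilon$ is a $\PP_\epsilon$-name and the two forcing relations agree. Then the definition of $\RR_\eta$ is just the definition of the flat conditions of $\PP_\eta$ and of their order.

For (b), by the induction hypothesis, the flat conditions of the continuation of length~$\eta$ are the pairs $(p,r)$ in which $p\in\PP$ is flat, $r\in V$, and $p$ forces $r\in\RR_\eta$. They are ordered as in $\PP*\RR_\eta$. They are dense in the continuation by Corollary~\ref{cor:admissible}, and dense in $\PP*\RR_\eta$ because $\PP$ is distributive. So names for subsets of~$\HH$ can be translated in both directions. By the chain condition they can be taken to have size at most~$\lambda$.
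\end{proof}

\begin{definition}\label{def:fulfilled}
Let $\kappa>\lambda$ be a cardinal. An instance is \emph{$\kappa$-fulfilled} if for every $q\in\QQ$ and every family of fewer than $\kappa$ dense subsets of~$\QQ$, there is a filter $G\ni q$ which meets these sets and satisfies:
\begin{enumerate}
\item $\psi(G)$; and
\item $\FA_{<\kappa}(\RR)$ for every iteration $\RR$ over $G$ of length less than~$\kappa$.
\end{enumerate}
It is \emph{fulfilled} if it is $\lambda^+$-fulfilled.
\end{definition}

If $C$ is fat and $\inst(\task,\psi,C)$ is fulfilled, then $(\task,\psi)$ is satisfied. This uses only iterations of length~$1$.

\subsection{Tameness}

\begin{definition}
An instance is \emph{tame} if $\QQ$ forces that every iteration over its generic filter~$G$ forces $\psi(G)$.
\end{definition}

By Lemma~\ref{lem:comparison}(b), this is the same as saying that $\psi(G_0)$ is forced by every $\lll$-support iteration which starts with~$\QQ$ and continues with forcings $\SS(G_0,A)$. All of these iterations are admissible, and so distributive.

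Write $\psi$ as $\forall X\,\psi'(X)$, with $\psi'$ first-order. A \emph{witness against tameness} is a tuple $(q,\RR,r,X)$ such that $q\in\QQ$ forces the following: $\RR$ is an iteration over~$G$, and $r\in\RR$ forces $(\HH;O,G,X)\models\lnot\psi'$.

Call a transitive model of $\textup{ZFC}^-$, which may be a proper class, \emph{closed} if it contains $\HH$ and all sequences of its ordinals of length less than~$\lambda$. For a given forcing and given names for subsets of~$\HH$, the forcing relation for first-order statements over~$\HH$ is defined using only quantifiers over~$\HH$ and over conditions. By induction on the length, it follows that an iteration over~$G$ in a closed model is also one in~$V$, with the same conditions and order.

Part~(c) of the next lemma is a case of the well-known $\Sigma^1_1$ absoluteness for closed forcing; see \cite[Lem.~2.7]{FKK}. Part~(d) is the usual derivation of absoluteness from a forcing axiom, as in~\cite{Bagaria}.

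\begin{lemma}\label{lem:tame}
\leavevmode
\begin{sublemma}
\item A witness against tameness in a closed model is a witness in~$V$. So a tame instance is tame in every closed inner model which contains it.
\item If an instance is not tame, then there is a witness of length less than~$\lambda^+$.
\item A tame instance remains tame in $V(\CC_I)$.
\item A fulfilled instance is tame.
\item If $(\task,\psi)$ is nice, then $\inst(\task,\psi,C)$ is tame in every distributive extension in which $C$ is fat.
\end{sublemma}
\end{lemma}

\begin{proof}
(a) Let $(q,\RR,r,X)$ be a witness in a closed model~$M$, and let $G\ni q$ be generic over~$V$. Since $\QQ$ is distributive, $M[G]$ is closed in $V[G]$. So $\RR$ is an iteration over~$G$ in $V[G]$. A filter $K\ni r$ which is generic over $V[G]$ is generic over $M[G]$, and so $\psi'$ fails for the resulting value of~$X$.

(b) Let $\chi$ be large and regular. Take an elementary submodel of $\HH_\chi$ of size~$\lambda$, closed under sequences of length less than~$\lambda$, which includes $\HH\cup\{\HH\}$ and contains the instance and a witness. Its transitive collapse~$N$ is closed, and the collapse fixes the instance. By~(a), the collapsed witness is a witness. Its length is in~$N$, and so is less than~$\lambda^+$.

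(c) Suppose that some condition of $\CC_I$ forces that there is a witness. Reflect this fact to a model~$N$ as in~(b). The Cohen forcing of~$N$ is $\lll$-closed in~$V$, so there is a filter $g\in V$ which is generic over~$N$ and contains the collapsed condition. Then $N[g]$ is closed and contains a witness, and (a) applies.

(d) Suppose that a fulfilled instance is not tame. Let $N$ be as in~(b), with witness $(q,\RR,r,X)$. Let $G\ni q$ be generic over~$N$ and as in Definition~\ref{def:fulfilled}. The model $N[G]$ is closed and has size~$\lambda$, so $\RR$ evaluates to an iteration over~$G$ of length less than~$\lambda^+$. Hence there is a filter $K\ni r$ in~$V$ which is generic over $N[G]$. The value of~$X$ in $N[G][K]$ contradicts $\psi(G)$.

(e) Work in such an extension. By~(b) it suffices to consider an iteration of length less than $\lambda^+$ which starts with $\QQ^\task(C)$ and continues with forcings $\SS(G_0,A)$. Its initial segments are distributive, its first name is $\lambda$-sparse, and the later names are $(\lambda\setminus W_0)$-sparse. Each later iterand is either a secondary forcing of~$\task$, or is trivial and has a $\lambda$-sparse name. So the iteration is $\task$-friendly and $C$-sparse, and it forces $\psi(G_0)$.
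\end{proof}

\section{The maximal task axiom}\label{sec:axiom}

\subsection{Persistent instances and the axiom}

\begin{definition}
An instance is \emph{persistent} if in every distributive extension there is a distributive notion of forcing which forces it to be fulfilled. The \emph{maximal task axiom} $\MaxAx_\lambda$ states:
\begin{itemize}
\item[] $\lambda^{<\lambda}=\lambda$, and every persistent instance is $2^\lambda$-fulfilled.
\end{itemize}
\end{definition}

The hypothesis concerns only $\lambda$ many dense sets, while the conclusion concerns any number less than $2^\lambda$. The conclusion cannot be extended to $2^\lambda$ many dense sets, even for the forcing $2^{<\lambda}$.

\subsection{Consistency of the axiom}

\begin{theorem}\label{thm:main}
Suppose that $\lambda=\lambda^{<\lambda}$ is uncountable, and that $\kappa=\kappa^\lambda$ is infinite. There is a notion of forcing~$\PP$ of size~$\kappa$, which is $\lambda$-strategically closed and has the $\lambda^+$-chain condition, such that the following hold in $V(\PP)$.
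\begin{enumerate}
\item $2^\lambda=\kappa$, and $\MaxAx_\lambda$ holds.
\item $\TaskAx_\lambda$ holds. Indeed, $\inst(\task,\psi,C)$ is $\kappa$-fulfilled for every nice pair $(\task,\psi)$ and every fat set $C$ of~$V$, in particular for $C=\lambda$.
\item An instance from $V$ is $\kappa$-fulfilled if and only if it is tame in~$V$, if and only if it is fulfilled in some distributive extension of~$V$.
\end{enumerate}
\end{theorem}

The forcing is the task iteration of \cite[\S3.2]{GS}, continued to length~$\kappa$ and with the disjointness requirement dropped. Precisely, we define an admissible iteration of length~$\kappa$ with two kinds of coordinates.
\begin{itemize}
\item At a root~$\upsilon$ we are given an instance $\inst_\upsilon\in V(\PP_\upsilon)$, and we use its primary forcing and its sparse name.
\item At any other coordinate~$\zeta$ we are given a root $\upsilon<\zeta$, which is its parent, and a set $B_\zeta\subseteq\HH$ in $V(\PP_\zeta)$. We use the forcing $\SS(G_\upsilon,B_\zeta)$ of the instance~$\inst_\upsilon$.
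\end{itemize}
By Corollary~\ref{cor:admissible}, each $\PP_\zeta$ for $\zeta\le\kappa$ has the $\lambda^+$-chain condition and a dense subset of size at most~$\kappa$. So up to forced equality there are at most $\kappa$ names for subsets of~$\HH$. Since $\cf(\kappa)>\lambda$, each such $\PP_\kappa$-name is equivalent to a $\PP_\zeta$-name for some $\zeta<\kappa$. We can therefore keep our books so that, up to forced equality:
\begin{itemize}
\item every name for an instance is used at $\kappa$ many roots;
\item for every root~$\upsilon$, every name for a subset of~$\HH$ is used at $\kappa$ many coordinates with parent~$\upsilon$.
\end{itemize}
Let $\PP$ be the set of flat conditions of~$\PP_\kappa$. Let $c$ be $\CC_\kappa$-generic, and let $\Gamma$ be the filter given by Proposition~\ref{prop:projection}. As $\pi$ is a projection, it suffices to prove (1)--(3) for $V[\Gamma]$.

We first show that different instances do not interfere with each other.

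\begin{lemma}\label{lem:correct}
If $\upsilon$ is a root and $\inst_\upsilon$ is tame in $V[c]$, then $\psi(G_\upsilon)$ holds in $V[\Gamma]$, where $\psi$ is the sentence of~$\inst_\upsilon$.
\end{lemma}

\begin{proof}
Let $J\in V$ consist of $\upsilon$ and all coordinates with parent~$\upsilon$. Let $V'=V[c\rest(\kappa\setminus J)]$. Since $\upsilon=\min J$, we have $\inst_\upsilon\in V'$. By Lemma~\ref{lem:tame}(a), $\inst_\upsilon$ is tame in~$V'$.

For $\zeta\le\kappa$, we can reconstruct $\Gamma\rest\zeta$ from $c\rest(\zeta\setminus J)$ and $\seq{G_\eta}_{\eta\in J\cap\zeta}$ by an absolute recursion. At a coordinate $\eta\in J$, the filter $G_\eta$ is given. At a coordinate $\eta\notin J$, we evaluate $\QQ_\eta$ and $\s_\eta$ using $\Gamma\rest\eta$, and compute the run at~$\eta$. For this we need $c_\eta$ and, if $\eta$ has a parent, the run at the parent. The parent is also outside~$J$, so that run has already been computed.

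In $V'$ we define an admissible iteration $\PP'$ indexed by~$J$. Its only root is~$\upsilon$, where it uses the primary forcing of~$\inst_\upsilon$. At $\zeta\in J\setminus\{\upsilon\}$ it uses $\SS(G'_\upsilon,B'_\zeta)$, where the $G'_\eta$ are its own generic filters and $B'_\zeta$ names the following set. Carry out the reconstruction from $c\rest(\zeta\setminus J)$ and $\seq{G'_\eta}_{\eta\in J\cap\zeta}$, and use the result to evaluate~$B_\zeta$. If the recursion breaks down, take the empty set.

The sequence $c\rest J$ is Cohen generic over~$V'$. By Proposition~\ref{prop:projection}, applied in~$V'$, it induces a filter $\Gamma'\subseteq\PP'$ which is generic over~$V'$. We claim that at each $\zeta\in J$ the two iterations have the same run, so that $G'_\zeta=G_\zeta$. This is clear at~$\upsilon$. If it holds below some later $\zeta\in J$, then the reconstruction gives $\Gamma\rest\zeta$, so $B'_\zeta$ and $B_\zeta$ have the same value. The two runs at~$\zeta$ are then computed from the same forcing, sparse name, club and function~$c_\zeta$. This proves the claim.

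By tameness in~$V'$, $\psi(G_\upsilon)$ holds in $V'[\Gamma']$. By the reconstruction, $V[\Gamma]\subseteq V'[\Gamma']$. These models have the same~$\HH$ and $\psi$ is $\Pi^1_1$, so $\psi(G_\upsilon)$ holds in $V[\Gamma]$.
\end{proof}

Next we find the filters. Although $\PP$ attends only to single secondary forcings, it also takes care of their iterations. The argument does not require $\kappa$ to be regular.

\begin{lemma}\label{lem:filters}
The following hold in $V[\Gamma]$.
\begin{sublemma}
\item If $\upsilon$ is a root, then $\FA_{<\kappa}(\RR)$ holds for every iteration $\RR$ over $G_\upsilon$ of length less than~$\kappa$.
\item Given an instance~$\inst$, a condition~$q$ of its primary forcing, and fewer than $\kappa$ dense subsets of that forcing, there is a root $\upsilon$ such that $\inst_\upsilon=\inst$, and $G_\upsilon$ contains~$q$ and meets these sets.
\end{sublemma}
\end{lemma}

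\begin{proof}
(a) Let $E^*\in V[c]$ be the club of the run at~$\upsilon$. It is disjoint from~$W_\upsilon$. By Lemma~\ref{lem:comparison}(a) and Corollary~\ref{cor:admissible}, $\RR$ has the $\lambda^+$-chain condition in $V[c]$, and so in $V[\Gamma]$. Thus it suffices to find a filter which contains a given $r_0\in\RR$ and meets each member of a given family $\mathcal A$ of fewer than~$\kappa$ maximal antichains, each of size at most~$\lambda$.

We give a density argument in~$\CC_\kappa$. In $V$, fix $\PP$-names for $r_0$, for~$\mathcal A$, and for the sequence $\seq{A_\eta}_{\eta<\xi}$ defining~$\RR$. Let $s\in\CC_\kappa$ decide $\xi$ and $|\mathcal A|$. These objects, together with $\inst_\upsilon$, $G_\upsilon$ and~$E^*$, are coded by a set of at most $\lambda+|\xi|+|\mathcal A|$ elements of~$V$. By the chain condition there is a set $I\subseteq\kappa$ of size less than~$\kappa$, including $\dom s$, such that above~$s$ they are all given by $\CC_I$-names.

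Still in $V$, we choose distinct coordinates $\zeta_\eta\notin I$ with parent~$\upsilon$, by recursion on $\eta<\xi$. They need not be increasing. For $\eta\le\xi$, given the earlier choices, let $K_\eta$ be a $\PP$-name for
\[
\{r\in\RR_\eta:\ \text{for all $\epsilon\in\dom r$, $r(\epsilon)$ denotes in $\QQ_{\zeta_\epsilon}$ an element of $G_{\zeta_\epsilon}$}\}.
\]
If $\eta<\xi$, then $A_\eta[K_\eta]$ is a subset of~$\HH$ in $V(\PP)$. By our bookkeeping we can choose $\zeta_\eta$ so that $B_{\zeta_\eta}$ is forced to equal it.

Suppose that $c$ extends~$s$. In $V[c\rest I]$, the forcing $\RR$ is an iteration over~$G_\upsilon$. By Lemma~\ref{lem:comparison}(a), it is the flat part of an admissible iteration with club~$E^*$. The sequence $c'=\seq{c_{\zeta_\eta}}_{\eta<\xi}$ is $\CC_\xi$-generic over $V[c\rest I]$. So it induces filters on the forcings $\RR_\eta$ which are generic over $V[c\rest I]$.

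We claim that the filter induced on $\RR_\eta$ is~$K_\eta$. Suppose that this holds for all $\epsilon<\eta$. Then the $\epsilon$th iterand evaluates to $\SS(G_\upsilon,A_\epsilon[K_\epsilon])=\QQ_{\zeta_\epsilon}$. Its run is determined by $c_{\zeta_\epsilon}$ and~$E^*$, so it generates $G_{\zeta_\epsilon}$. The claim for~$\eta$ follows, since a generic filter is recovered from its coordinates.

Thus $K_\xi$ is a filter in $V[\Gamma]$ which meets every member of~$\mathcal A$. In $V[c\rest I]$, some $s^*\in\CC_\xi$ forces $r_0$ into the induced filter. Extend $s$ within $\CC_I$ to decide such an~$s^*$, and then place $s^*(\eta)$ at coordinate $\zeta_\eta$ for each $\eta\in\dom s^*$. The resulting condition forces that $K_\xi$ is as required.

(b) This is the same argument with a single coordinate. Choose $I$ so that $\inst$, $q$ and the family of dense sets have $\CC_I$-names. Choose a root $\upsilon\notin I$ at which the $\PP$-name for $\inst$ is used. Then $G_\upsilon$ is generic over $V[c\rest I]$, and we can force it to contain~$q$.
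\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The closure and the chain condition are given by Corollary~\ref{cor:admissible}. Counting names gives $2^\lambda\le\kappa$. Lemma~\ref{lem:filters}(b), applied to the forcing $2^{<\lambda}$, gives $2^\lambda\ge\kappa$. By Lemmas~\ref{lem:correct} and~\ref{lem:filters}:
\begin{equation}\label{eq:test}
\text{every instance in $V[\Gamma]$ which is tame in $V[c]$ is $\kappa$-fulfilled in $V[\Gamma]$.}\tag{$*$}
\end{equation}
Recall also that $V[c]$ is a distributive extension of $V[\Gamma]$.

For (1), an instance which is persistent in $V[\Gamma]$ is fulfilled in a distributive extension of $V[c]$. By parts (d) and~(a) of Lemma~\ref{lem:tame} it is tame in $V[c]$, and \eqref{eq:test} applies.

For (2), a fat set $C$ of $V$ remains fat in $V[c]$. Indeed, an increasing $\lambda$-sequence of conditions deciding longer and longer initial segments of a club determines a club in~$V$, and each closed bounded subset of the latter is forced into the former by one of these conditions. So $\inst(\task,\psi,C)$ is tame in $V[c]$ by Lemma~\ref{lem:tame}(e), and \eqref{eq:test} applies.

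For (3), an instance which is fulfilled in a distributive extension of~$V$ is tame in~$V$, by parts (d) and~(a) of Lemma~\ref{lem:tame}. If it is tame in~$V$, then it is tame in $V[c]$ by part~(c), and so $\kappa$-fulfilled in $V[\Gamma]$. Finally, $V[\Gamma]$ is itself a distributive extension of~$V$.
\end{proof}

\begin{corollary}\label{cor:persistent}
An instance is persistent if and only if it is tame in every distributive extension. Consequently $\MaxAx_\lambda$ implies $\TaskAx_\lambda$, with $C=\lambda$ as the fat set for every nice pair.
\end{corollary}

\begin{proof}
Apply part (3) of the theorem in each distributive extension. Then use Lemma~\ref{lem:tame}(e).
\end{proof}

Thus to apply the axiom to a task it is enough to examine, in an arbitrary distributive extension, iterations of length less than $\lambda^+$ of the task's own forcings.

\begin{remark}
Suppose that $\GCH$ holds below~$\lambda$. By \cite[Prop.~4.12]{GS}, $\TaskAx_\lambda$ gives a ladder system with uniformisation on some stationary set~$W$, and so $\Diamond_W$ fails. Consider the instance with oracle~$W$ whose primary forcing adds a sequence $\seq{a_\delta}_{\delta<\lambda}$, $a_\delta\subseteq\delta$, by initial segments, whose secondary forcings are trivial, and whose sentence says that this is a $\Diamond_W$-sequence. It is tame, since the primary forcing adds a $\Diamond_W$-sequence. But it is not fulfilled. So in the axiom, ``persistent'' cannot be weakened to ``fulfilled in some distributive extension''.
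\end{remark}

\subsection{All cardinals at once}

\begin{corollary}\label{cor:global}
Assume that $2^\mu=\mu^+$ for every singular strong limit cardinal~$\mu$. There is a class forcing extension, with the same cofinalities and cardinal exponentiation, in which the following are equivalent for every regular uncountable~$\lambda$: $\lambda^{<\lambda}=\lambda$; $\TaskAx_\lambda$; $\MaxAx_\lambda$.
\end{corollary}

\begin{proof}
We may assume global choice, which can be forced without adding sets. Let $Z$ be the class of uncountable $\lambda=\lambda^{<\lambda}$. Iterate with Easton support, using at each $\lambda\in Z$ the forcing of Theorem~\ref{thm:main} with $\kappa=2^\lambda$. Let $\BB_\lambda$ be the part of the iteration below~$\lambda$. We use the standard facts on factoring Easton iterations \cite[\S7]{Cummings}. Sizes refer to dense subsets.

We check by induction on $\lambda\in Z$ that $|\BB_\lambda|\le\lambda$ and that $\lambda^{<\lambda}=\lambda$ in $V(\BB_\lambda)$. It follows that $\BB_{\lambda+1}$ has size $2^\lambda$ and the $\lambda^+$-chain condition, and that the rest of the iteration is $\lambda'$-strategically closed, where $\lambda'\ge2^\lambda$ is the next element of~$Z$. There is nothing to check at $\min Z$. Otherwise there are three cases.
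\begin{itemize}
\item $Z\cap\lambda$ has a greatest element~$\nu$. Then $\BB_\lambda$ has size $2^\nu\le\lambda$ and the $\nu^+$-chain condition, and we count names.
\item $Z\cap\lambda$ is unbounded in~$\lambda$. Then $\lambda$ is inaccessible and $|\BB_\lambda|=\lambda$. Every sequence of length less than~$\lambda$ is added by an initial segment of size less than~$\lambda$, so $\lambda$ remains inaccessible.
\item $\mu=\sup(Z\cap\lambda)$ is less than $\lambda$ and is not in~$Z$. Then $\mu$ is a singular strong limit, so $\mu^+\in Z$, and $|\BB_\lambda|\le2^\mu=\mu^+=\lambda$. Every sequence of length less than~$\mu$ is added by an initial segment of size less than~$\mu$. Hence $\lambda$ remains regular, $\mu$ remains a strong limit, and $2^\mu=\mu^{\cf(\mu)}=\lambda$ remains true.
\end{itemize}

Let $\rho$ be regular. If $Z$ has no element $\le\rho$, then no $\rho$-sequences are added. Otherwise the same analysis shows that there is a greatest $\lambda\le\rho$ in~$Z$. All new $\rho$-sequences of ordinals are then added by $\BB_{\lambda+1}$, which has the $\rho^+$-chain condition and size at most~$2^\rho$. So cofinalities are preserved, and so is $\theta^\rho$ for every cardinal~$\theta$. For singular exponents~$\rho$ we use induction and the identity $\theta^\rho=(\theta^{<\rho})^{\cf(\rho)}$.

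Fix $\lambda\in Z$. Let $V_1=V(\BB_{\lambda+1})$, and let $V_2$ be the final model. The forcing between them adds no sequences of length less than $2^\lambda$. It also preserves the $\lambda^+$-chain condition of forcings in~$V_1$, since a new antichain of size $\lambda^+$ could be decided along a play of length~$\lambda^+$. So such forcings acquire no new maximal antichains.

Let $\TT\in V_1$ be the quotient which leads from $V[\Gamma]$ to $V[c]$ in the proof of Theorem~\ref{thm:main} at stage~$\lambda$. By the previous paragraph, $\TT$ is still distributive in~$V_2$. An instance which is persistent in~$V_2$ lies in~$V_1$. It is tame in $V_2(\TT)$, and hence in $V_1(\TT)$. By \eqref{eq:test} it is $2^\lambda$-fulfilled in~$V_1$.

It remains so in~$V_2$. There are no new subsets of~$\HH$, and no new families of fewer than $2^\lambda$ of them. By induction on the length, there are no new iterations over the filters $G_\upsilon$ of length less than $2^\lambda$. These iterations have the $\lambda^+$-chain condition, so they acquire no new families of fewer than $2^\lambda$ maximal antichains.

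So $\MaxAx_\lambda$ holds in~$V_2$. The remaining implications are Corollary~\ref{cor:persistent} and Remark~\ref{rmk:necessary}.
\end{proof}

Under $\GCH$ this gives $\MaxAx_\lambda$ for all regular uncountable~$\lambda$. We do not know whether the hypothesis on singular cardinals can be omitted from Corollary~\ref{cor:global}.

\section{An example: strong diamond}\label{sec:diamond}

Call a sequence $F=\seq{F_\delta}_{\delta<\lambda}$ \emph{slim} if $F_\delta\subseteq\HH^\delta$ and $|F_\delta|\le|\delta|$ for all~$\delta$. Note that $F$ is then an element of $\HH^\lambda$. It \emph{captures} $y\in\HH^\lambda$ on a club~$D$ if $y\rest\delta\in F_\delta$ for all $\delta\in D$. Since $|\HH|=\lambda$, the principle $\Diamond^*_\lambda$ says that some slim sequence captures every $y\in\HH^\lambda$ on some club.

\subsection{The marking task}

A \emph{triple} is an element $z=(n,x,y)$ of $\w\times\HH^\lambda\times\HH^\lambda$. We write $z\rest\delta$ for $(n,x\rest\delta,y\rest\delta)$. We define a task~$\task$. Its oracle codes an enumeration of~$\HH$, so that subsets of~$\lambda$ can code pairs $(n,x)$.
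\begin{itemize}
\item The conditions of $\QQ^\task(C)$ are the sequences $\seq{(w_\delta,k_\delta)}_{\delta<\alpha}$ with $\alpha<\lambda$, $w_\delta\in2$ and $k_\delta\in\HH$, such that $w_\delta=1$ only if $\delta\in C$. They are ordered by extension. The sparse name sends a condition to $\seq{w_\delta}_{\delta<\alpha}$, and $\cb$ takes the union and appends $(0,\emptyset)$.
\item Let $G$ give the set $W$ and the sequence $\seq{k_\delta}_{\delta<\lambda}$, and let $A$ code $(n,x)$. The conditions of $\SS^\task(C,G,A)$ are the pairs $(y,e)$ such that $e\ni0$ is a closed bounded subset of~$\lambda$, $y\in\HH^{\max e}$, and $(n,x\rest\delta,y\rest\delta)\in k_\delta$ for all nonzero $\delta\in e\cap W$. They are ordered by end-extension. For other~$A$ the forcing is trivial.
\end{itemize}
If $G$ is $(O,C)$-generic then $\lambda\setminus W$ is unbounded. A condition $(y,e)$ extends to $(y',e\cup\{\gamma\})$ whenever $y'$ extends~$y$ and has length $\gamma\notin W$. It follows that the height $\max e$ witnesses explicit closure outside~$W$, so $\task$ is a task.

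Say that a triple $z$ is \emph{marked} (by $G$) if there is a club $D$ such that $z\rest\delta\in k_\delta$ for all $\delta\in D\cap W$. This is a $\Sigma^1_1$ property. An $(O,C,G,A)$-generic filter for the secondary forcing gives a marked triple $(n,x,y)$.

\begin{lemma}\label{lem:marked}
Let $C$ be fat. Let $\PP$ be a $\lll$-support iteration which starts with $\QQ^\task(C)$ and continues with forcings $\SS(G_0,A)$. In $V(\PP)$, the only marked triples are the triples $z_\eta=(n_\eta,x_\eta,y_\eta)$ added by the nontrivial iterands $\eta>0$.
\end{lemma}

\begin{proof}
Suppose that $p_0$ forces that $z$ is marked, as witnessed by~$D$, and that $z$ differs from all the~$z_\eta$. Take an elementary submodel~$N$ of a large~$\HH_\chi$, of size less than~$\lambda$ and containing these objects, such that $\delta=N\cap\lambda$ is in~$C$ and has cofinality~$\w$. Let $\seq{\delta_m}_{m<\w}$ increase to~$\delta$. Since $\PP$ is distributive, we can choose an increasing sequence of conditions $p_m\in N$ as follows.
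\begin{itemize}
\item $p_{m+1}(0)$ has length greater than~$\delta_m$, and $p_{m+1}$ decides $z\rest\delta_m$ and some element of $D$ above~$\delta_m$.
\item For nonzero $\eta\in\dom p_m$, $p_{m+1}\rest\eta$ decides $p_m(\eta)$, and decides whether the $\eta$th iterand is trivial.
\item If it is not trivial, then $p_{m+1}\rest\eta$ decides $n_\eta$ and $x_\eta\rest\delta_m$, and forces that $p_{m+1}(\eta)$ has height greater than~$\delta_m$. Further, $p_{m+1}$ decides some $\beta$ with $z\rest\beta\ne z_\eta\rest\beta$.
\end{itemize}
The set $u=\bigcup_m\dom p_m$ is included in~$N$. So all the decided values lie in~$N$, and the ordinals involved are less than~$\delta$. Thus the sequence determines $z\rest\delta$, and determines $z_\eta\rest\delta$ for the nontrivial $\eta\in u\setminus\{0\}$. Let $k$ be the set of these $z_\eta\rest\delta$. Then $z\rest\delta\notin k$.

Define $q$ with domain~$u$. Let $q(0)=(\bigcup_mp_m(0))\conc(1,k)$. For trivial~$\eta$ let $q(\eta)=\delta$. For the other~$\eta$, take the union of the decided values of the $p_m(\eta)$, and add $\delta$ to its second entry. By induction on~$\eta$, and by the choice of~$k$, $q\rest\eta$ is a condition extending every $p_m\rest\eta$. But $q$ forces that $\delta\in D\cap W$ and $z\rest\delta\notin k_\delta$, a contradiction.
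\end{proof}

In particular $\QQ^\task(C)$ alone forces that no triple is marked. So any $\Pi^1_1$ sentence which is vacuously true when there are no marked triples is a correctness condition for~$\task$.

\subsection{The failure of strong diamond}

Let $\psi^-$ be the following correctness condition: if $(0,x,y)$ is marked and $x$ is a slim sequence, then $x$ does not capture $y$ on any club. If $(\task,\psi^-)$ is satisfied then $\Diamond^*_\lambda$ fails.

\begin{proposition}\label{prop:minus}
The instance $\inst(\task,\psi^-,\lambda)$ is persistent. Hence $\MaxAx_\lambda$ implies that $\Diamond^*_\lambda$ fails.
\end{proposition}

\begin{proof}
We show that the instance is tame. The proof applies in every distributive extension, so this suffices by Corollary~\ref{cor:persistent}.

Let $\PP$ be as in Lemma~\ref{lem:marked}, and let its generic filter $\Gamma$ be induced by a Cohen generic~$c$. A triple which is marked in $V[\Gamma]$ is some $(n_\eta,x_\eta,y_\eta)$. We have $x_\eta\in V[c\rest\eta]$. Proposition~\ref{prop:projection}, applied in $V[c\rest\eta]$ to the single forcing~$\QQ_\eta$ and the club~$E_\eta$, shows that $G_\eta$ is generic over $V[c\rest\eta]$. So $y_\eta\notin V[c\rest\eta]$.

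Now $V[c]$ is a $\lll$-closed extension of $V[c\rest\eta]$. So it is enough to recall why a slim sequence~$F$ cannot capture a new function in a $\lll$-closed extension; this is a standard tree argument (compare~\cite{Devlin}). Suppose that $s$ forces that $y$ is new and that $F$ captures $y$ on the club~$D$. Above~$s$ we build a tree of conditions $s_t$, for $t\in2^i$, and a continuous increasing sequence of ordinals~$\delta_i$. The conditions $s_{t\conc0}$ and $s_{t\conc1}$ decide $y\rest\delta_{i+1}$ differently, and force that $D$ meets $(\delta_i,\delta_{i+1})$. At limits we take upper bounds.

A common $\delta_{i+1}$ can be found as long as $2^{|i|}<\lambda$. If there is some $\theta<\lambda$ with $2^{|\theta|}=\lambda$, we stop at the least one. Otherwise the construction has length~$\lambda$, and we take a limit $\theta$ with $\delta_\theta=\theta$. In both cases $\theta$ is a limit and $2^{|\theta|}>|\delta_\theta|$. The conditions $s_t$ for $t\in2^\theta$ force $\delta_\theta\in D$, and they give distinct values to $y\rest\delta_\theta$. All these values are in $F_{\delta_\theta}$, which is impossible.
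\end{proof}

\subsection{Why iterations are needed}

Say that a sequence $\seq{y_n}_{n<\w}$ from $\HH^\lambda$ \emph{converges} to $(F,D)$, where $F\in\HH^\lambda$ and $D\subseteq\lambda$, if for all sufficiently large $\alpha<\lambda$,
\[
y_n(\alpha)=(F\rest\alpha,D\cap\alpha)\quad\text{for all but finitely many }n.
\]
The limit is unique when it exists. Its existence and its value are first-order over~$\HH$ in the sequence. So the following sentence $\psi^+$ is $\Pi^1_1$, and is a correctness condition for~$\task$:
\begin{itemize}
\item[] Whenever the triples $(n,x,y_n)$, for $n<\w$, are all marked, $\seq{y_n}$ converges to a pair $(F,D)$ such that $D$ is a club and $F$ is a slim sequence capturing $x$ on~$D$. Moreover, $F$ is the same for all such $x$ and $\seq{y_n}$.
\end{itemize}
If $(\task,\psi^+)$ is satisfied, then such a sequence $\seq{y_n}$ exists for every~$x$, and so $\Diamond^*_\lambda$ holds.

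\begin{proposition}\label{prop:plus}
There is a distributive extension in which $(\task,\psi^+)$ is satisfied. In fact, in this extension $\inst(\task,\psi^+,\lambda)$ meets the definition of being fulfilled, with clause \textup{(2)} restricted to iterations of length~$1$.
\end{proposition}

\begin{proof}
After forcing with a $\lambda^+$-closed collapse, we may assume that $2^\lambda=\lambda^+$. We use a variant of the usual iteration for adding a strong diamond sequence (compare \cite[\S12]{CFM}). It is a $\lll$-support iteration $\seq{\BB_\xi}_{\xi\le\lambda^+}$, in the course of which certain triples are \emph{selected}.

Stage~$0$ adds by initial segments a sequence $\seq{f_\delta}_{\delta<\lambda}$, where $f_\delta$ is a function from a subset of $\w\times\HH^\delta\times\HH^\delta$ of size at most $|\delta|$ to~$2$. Let $F_\delta$ be the set of middle entries of the elements of $\dom f_\delta$. Then $F$ is slim.

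At stage $\xi>0$ the bookkeeping gives a triple $z_\xi\in V(\BB_\xi)$. Let $i_\xi=1$ if $z_\xi$ was selected at an earlier stage, and $i_\xi=0$ otherwise. We add, by closed initial segments, a club
\[
D_\xi\subseteq\{\delta: f_\delta(z_\xi\rest\delta)=i_\xi\}.
\]
For $x\in\HH^\lambda$, let $D^x=D_\xi$ for the first $\xi$ such that $x$ is the middle entry of~$z_\xi$. So $F$ captures $x$ on~$D^x$.

At stage~$\xi$ the bookkeeping also gives a \emph{request} in $V(\BB_\xi)$. This consists of a pair $(n,x)$, a string $t\in\HH^{<\lambda}$, and $\lambda$ many dense subsets of $\HH^{<\lambda}$. If $D^x$ was added at an earlier stage, we select a triple $(n,x,y)\in V(\BB_\xi)$. We require that $y$ extend~$t$, meet the given dense sets, and differ from the last entry of $z_\eta$ for all $0<\eta\le\xi$. The last requirement amounts to $\lambda$ more dense sets. It ensures that $i_\eta=1$ if and only if $z_\eta$ is ever selected.

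Together with $y$ we build a club~$L_\xi$. Let $L$ be a club which is included, modulo bounded sets, in all the earlier clubs~$L_\eta$. Call $(F\rest\alpha,D^x\cap\alpha)$ the \emph{default value} at~$\alpha$. We obtain $y$ as the union of a continuous increasing sequence of strings $t_j$ extending~$t$, for $j<\lambda$, whose lengths are in~$L$. To get $t_{j+1}$, first extend $t_j$ by default values until its length is the next point of~$L$. Then extend into the $j$th dense set, and then to a length in~$L$. Let $L_\xi$ be the set of lengths of the~$t_j$. If $\eta<\xi$ is a stage at which a triple was selected, then for all sufficiently large~$\alpha$,
\begin{equation}\label{eq:descent}
y(\alpha)\text{ is not the default value}\ \Longrightarrow\ \max(L_\xi\cap(\alpha+1))<\max(L_\eta\cap(\alpha+1)).\tag{$**$}
\end{equation}

\smallskip

We check that the iteration is distributive. Call $p$ a \emph{level condition} of height $\delta\ge\w$ if $p(0)$ has length $\delta+1$, $|\dom p|\le|\delta|$, and for each nonzero $\eta\in\dom p$, $p(\eta)$ is a closed set in~$V$ with maximum~$\delta$, and $p\rest\eta$ decides $z_\eta\rest\delta$ and~$i_\eta$.

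An increasing sequence of level conditions whose heights strictly increase to $\delta<\lambda$ has a level upper bound of height~$\delta$. Take unions, add $\delta$ to each closed set, and set $f_\delta(z_\eta\rest\delta)=i_\eta$ for all nonzero $\eta$ in the union of the domains. This last assignment is consistent. If $z_\eta\rest\delta=z_{\eta'}\rest\delta$, consider a member of the sequence, of height~$\gamma$, with both $\eta$ and $\eta'$ in its domain; then $i_\eta=f_\gamma(z_\eta\rest\gamma)=i_{\eta'}$.

We show by induction on $\xi\ge1$ that the level conditions of height above any given bound are dense in~$\BB_\xi$. By the previous paragraph this implies that $\BB_\xi$ is distributive. The cases $\xi=1$ and $\cf(\xi)\ge\lambda$ are immediate. Let $\xi$ be a limit of cofinality less than~$\lambda$, and let $p\in\BB_\xi$. Along a continuous sequence $\seq{\xi_j}_{j<\cf(\xi)}$ cofinal in~$\xi$, choose increasing level conditions $p_j\in\BB_{\xi_j}$, with increasing heights, such that $p_j\ge p\rest\xi_j$. At limit steps and at the end take level upper bounds.

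Now let $p\in\BB_{\xi+1}$. Choose increasing level conditions $p_m\in\BB_\xi$ above $p\rest\xi$, with heights $\delta_m$ strictly increasing to some~$\delta$. We arrange that $p_0$ decides $i_\xi$ and decides $p(\xi)=e\subseteq\delta_0$, and that $p_{m+1}$ decides $z_\xi\rest\delta_m$. We also arrange that $p_{m+1}$ forces $z_\xi\rest\delta_{m+1}\ne z_\eta\rest\delta_{m+1}$ for every nonzero $\eta\in\dom p_m$ with $i_\eta\ne i_\xi$. This is possible because $i_\eta\ne i_\xi$ implies $z_\eta\ne z_\xi$. When forming the level upper bound we can then also set $f_\delta(z_\xi\rest\delta)=i_\xi$, and put $e\cup\{\delta\}$ at coordinate~$\xi$. This completes the induction.

So for $\xi<\lambda^+$, $\BB_\xi$ has a dense subset of size~$\lambda$. By a $\Delta$-system argument, $\BB_{\lambda^+}$ has the $\lambda^+$-chain condition. Hence we can arrange that every triple of the final model is some~$z_\xi$, and that every request occurs unboundedly often.

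\smallskip

From now on we work in $V(\BB_{\lambda^+})$. Suppose that for each $n<\w$, the triple $(n,x,y_n)$ was selected at stage~$\xi_n$. These stages are distinct. Let $\alpha$ be so large that \eqref{eq:descent} applies to all pairs of them. If infinitely many $y_n(\alpha)$ differed from the default value, we could pass to an increasing sequence of the corresponding stages, and \eqref{eq:descent} would give an infinite descending sequence of ordinals. So $\seq{y_n}$ converges to $(F,D^x)$.

Fix any stationary set $S\subseteq\lambda$. Given $q\in\QQ^\task(\lambda)$ and $\lambda$ many dense sets, build a strictly increasing $\lambda$-sequence of conditions which starts with~$q$ and meets these sets. At a limit step, if the union so far has length~$\delta$, append $(1,f_\delta^{-1}\{1\})$ if $\delta\in S$, and $(0,\emptyset)$ otherwise. Let $G$ be the filter generated, and let $D$ be the club of these lengths~$\delta$. Then $W\cap D=S\cap D$. For $\delta\in W\cap D\cap D_\xi$ we have $z_\xi\rest\delta\in k_\delta$ if and only if $i_\xi=1$. As $W$ is stationary, the marked triples are exactly the selected ones. So $\psi^+(G)$ holds.

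It remains to prove $\FA_{<\lambda^+}$ for the secondary forcing given by a pair $(n,x)$. Let $(y_0,e_0)$ be a condition, and let $\mathcal D_j$, for $j<\lambda$, be dense sets. For each condition $a=(y',e')$ and each~$j$, consider the strings which are incompatible with~$y'$, or which extend the first entry of some extension of~$a$ in~$\mathcal D_j$. These strings are dense in $\HH^{<\lambda}$, since $a$ can be extended along any string extending $y'$ whose length is outside~$W$. So there is a selected triple $(n,x,y)$ such that $y$ extends $y_0$ and meets all of these $\lambda$ many sets. Let the club $D'$ witness that this triple is marked.

Starting with $(y_0,e_0)$, we build an increasing $\lambda$-sequence of conditions whose first entries are initial segments of~$y$. At step~$j$ we extend into~$\mathcal D_j$, which is possible by the choice of~$y$. We then extend along~$y$ by adding one larger point of~$D'$ to the closed set. At a limit step the supremum of the heights is in~$D'$, so it too can be added. This sequence generates the required filter.
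\end{proof}

\begin{corollary}\label{cor:sharp}
For every uncountable $\lambda=\lambda^{<\lambda}$ there are a task $\task$ and correctness conditions $\psi^+$ and $\psi^-$ with the following properties. Over every distributive extension, each of $(\task,\psi^+)$ and $(\task,\psi^-)$ can be satisfied by distributive forcing. However, the two pairs are never both satisfied. Moreover, $\MaxAx_\lambda$ becomes false if Definition~\ref{def:fulfilled} is restricted to iterations of length~$1$.
\end{corollary}

\begin{proof}
Propositions~\ref{prop:minus} and~\ref{prop:plus} apply in every distributive extension. With the restricted definition, they show that both $\inst(\task,\psi^+,\lambda)$ and $\inst(\task,\psi^-,\lambda)$ are persistent. Satisfaction of the first pair implies $\Diamond^*_\lambda$, and satisfaction of the second implies its negation.
\end{proof}

\end{document}
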